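\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\eps}{\epsilon}
\newcommand{\inn}[1]{\langle #1\rangle}
\newcommand{\ldm}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Short Proofs of Asymptotic Randomization\\ for Sofic Shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $p$ be prime, and let $\Phi$ be a linear cellular automaton (LCA) on
$(\Z_{/p})^\Z$. Pivato and Yassawi showed that, if $\Phi$ is bipartite, then it
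asymptotically randomizes the nontrivial mixing Markov measures and their
nontrivial sofic images. We give a short proof which works for every LCA with
at least two terms and every mixing measure of positive entropy. It uses the
separability of $L^2$ in place of binomial coefficients and digit expansions.

We also give short proofs of their general theorems on dispersion mixing and
Lucas mixing, and remove the bipartite hypothesis in every dimension.
\end{abstract}

Let $\A$ be a finite abelian group, let $\M:=\Z^D$, and let $\eta$ be the Haar
measure on $\A^\M$. The shifts act by $(\sigma^k\mathbf a)_m:=a_{m+k}$. A
\emph{linear cellular automaton} (LCA) is a finite sum
\[
 \Phi\ =\ \sum_{k\in\M}\varphi_k\,\sigma^k
\]
with integer coefficients, at least two of them nonzero. When $\A=(\Z_{/p})^s$
with $p$ prime, the coefficients are read modulo $p$. The automaton
\emph{asymptotically randomizes} a probability measure $\mu$ if
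$\Phi^n\mu\to\eta$ weak* as $n\to\infty$ through a set of Ces\`aro density one.

Randomization was established for Bernoulli measures by Lind \cite{Lind}, among
others, and for \emph{harmonically mixing} measures by Pivato and Yassawi
\cite{PY02}. In \cite{PY06}, the same authors found a factor of a mixing Markov
measure which is not harmonically mixing, and developed a theory to cover it.
Their main theorem consists of a criterion, the verification of its two
hypotheses, and the application to sofic shifts. (The terms are recalled below.)
\begin{itemize}
\item[\textbf{(A)}] Dispersive LCA asymptotically randomize dispersion mixing
 measures \cite[Theorem 3.1]{PY06}.
\item[\textbf{(B)}] For $\A=(\Z_{/p})^s$, the LCA of a special form, called
 \emph{bipartite}, are dispersive \cite[Theorem 4.1]{PY06}.
\item[\textbf{(C)}] Uniformly mixing, harmonically bounded measures on $\A^\Z$
 are dispersion mixing \cite[Theorem 5.2]{PY06}.
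\item[\textbf{(D)}] On $(\Z_{/p})^\Z$, dispersive LCA, and hence bipartite ones,
 asymptotically randomize mixing quasi-Markov measures
 \cite[Corollary 5.3]{PY06}.
\end{itemize}
Later work has extended and simplified the theory for harmonically mixing
measures \cite{HST,SS}, but we know of no other proof of (B) or (D).

In \S\ref{S:mixing}, we prove (D) directly, without (A), (B) or (C). The large
Fourier coefficients of $\mu$ turn out to be confined to a countable compact set,
and the orbit of a character visits such a set with density zero. Nothing
about the pattern of coefficients of $\Phi^n$ is needed. The argument applies
to all LCA and all mixing measures of positive entropy; to our knowledge, this
is new.

In \S\ref{S:disperse}, we prove (A), and we prove (B) for every LCA. One
induction and one summation replace the six lemmas and four claims of
\cite[\S4]{PY06}. In \S\ref{S:uniform}, we obtain (C) from a single recursion,
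with no need for multiple mixing. Finally, in \S\ref{S:lucas}, we deduce the
necessary and sufficient condition of \cite[Theorem 7.1]{PY06} in a few lines.
We assume only textbook facts. The other topics of \cite{PY06} (Markov random
fields, Markov words and zero-entropy examples) are not treated here.

\subsubsection*{Preliminaries \& Notation:}

\paragraph{Measures:}
On $\A^\Z$, let $\F_t$ be the sigma-algebra generated by $a_t,a_{t+1},\ldots$.
A shift-invariant measure $\mu$ has entropy $h(\mu)=H(a_0\mid\F_1)$
\cite[Chapter 4]{Walters}. It is \emph{mixing} if
$\int(u\circ\sigma^t)\,v\,d\mu\to\int u\,d\mu\int v\,d\mu$ as $t\to\infty$, for
all $u\in L^\infty(\mu)$ and $v\in L^1(\mu)$.

For any probability measure $\mu$ on $\A^\Z$, let
\[
 \alpha(S)\ :=\ \sup\,\bigl|\mu[\mathfrak L\cap\mathfrak R]
   -\mu[\mathfrak L]\,\mu[\mathfrak R]\bigr|,
\]
where $t$ ranges over $\Z$, the event $\mathfrak L$ depends on the coordinates
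$\le t$, and $\mathfrak R\in\F_{t+S}$. We call $\mu$ \emph{uniformly mixing} if
$\alpha(S)\to0$ as $S\to\infty$.\footnote{The definition in \cite{PY06} uses
cylinder sets. We take these to be sets depending on finitely many coordinates,
as is needed for the passage to characters in \cite[Lemma 5.7]{PY06}. By
approximation, they give the same supremum. Theorem \ref{T:mixing} requires only
ordinary mixing, so it applies even if one tests only cylinders of single words.}

A \emph{mixing quasi-Markov measure} is the image, under a block map, of a
stationary mixing $N$-step Markov chain on a finite alphabet. Such a measure is
uniformly mixing, and so mixing. Indeed, after recoding, the chain is a one-step
chain with primitive transition matrix $P$ and stationary vector $\pi$. It
satisfies $\alpha(S)\le\max_i\sum_j|(P^S)_{ij}-\pi_j|\to0$, and a block map
only shortens the gap $S$ by a constant.

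\paragraph{Characters:}
A character of $\A^\M$ has the form $\chi(\mathbf a)=\prod_k\psi_k(a_k)$, where
the $\psi_k$ are characters of $\A$. Its \emph{support} is the finite set of $k$
with $\psi_k$ nontrivial. We write $\inn{\chi,\mu}:=\int\chi\,d\mu$.

If $\A=(\Z_{/p})^s$, then characters correspond to Laurent polynomials
$g=\sum_{k\in\M}g_kx^k$ with coefficients in $\A$, through
\[
 \chi_g(\mathbf a)\ :=\ \exp\Bigl(\frac{2\pi\mathrm i}{p}\sum_k g_k\cdot a_k\Bigr).
\]
We always let $f:=\sum_k\varphi_kx^k$ be the polynomial of $\Phi$, so that
$\chi_g\circ\Phi^n=\chi_{f^ng}$. Laurent polynomials over $\Z_{/p}$ form an
integral domain, so $f^ng\ne0$ whenever $g\ne0$.

\paragraph{Ces\`aro Density:}
For a bounded sequence $c_n\ge0$, the following are equivalent:
(i) $c_n\to0$ along a set of density one;
(ii) $\frac1N\sum_{n<N}c_n\to0$;
(iii) $\{n\,;\,c_n\ge\eps\}$ has density zero for every $\eps>0$.
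The equivalence of (i) and (ii) is the Koopman--von Neumann lemma
\cite[Theorem 1.20]{Walters}, and that of (ii) and (iii) is immediate. We then
say that $c_n\to0$ \emph{in density}. The next criterion is the usual starting
point (cf.\ \cite[Theorem 12]{PY02}).

\begin{lemma}\label{L:fourier}
$\Phi$ asymptotically randomizes $\mu$ if and only if
$|\inn{\chi\circ\Phi^n,\mu}|\to0$ in density for every nontrivial character $\chi$.
\end{lemma}

\begin{proof}
List the nontrivial characters as $\xi_1,\xi_2,\ldots$, and let
$c_n:=\sum_i2^{-i}|\inn{\xi_i\circ\Phi^n,\mu}|$. The characters span a dense
subspace of $C(\A^\M)$, and $\inn{\xi_i,\eta}=0$. So along any set of times,
$\Phi^n\mu\to\eta$ exactly when $c_n\to0$. Finally, $c_n$ satisfies (ii) exactly
when each of its summands does.
\end{proof}

\section{Randomization of Mixing Measures}\label{S:mixing}

In this section, $D=1$ and $\A=(\Z_{/p})^s$. We will prove:

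\begin{thm}\label{T:mixing}
If $\mu$ is mixing and $h(\mu)>(s-1)\log p$, then every LCA on $\A^\Z$
asymptotically randomizes $\mu$.
\end{thm}

\begin{cor}\label{C:sofic}
Every LCA on $(\Z_{/p})^\Z$ asymptotically randomizes every mixing quasi-Markov
measure which is not a point mass.
\end{cor}

The corollary contains (D). Point masses are tacitly excluded there too, since
their images remain point masses. In the theorem, mixing cannot be weakened to
ergodicity \cite[\S2]{Piv}.

We will compare characters by their initial coefficients. This follows the use
of the $p$-adic distribution of frequencies by Lyons \cite{Lyons} and Host
\cite{Host} for $\times p$-invariant measures on the circle. Weak limits of
characters are also a classical tool (see \cite{HMP}), and our use of
separability is modelled on the proof that a unitary operator on a separable
space has countably many eigenvalues. For related rigidity results on measures
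which are already $\Phi$-invariant, see \cite{HMM}.

Fix $\mu$ as in the theorem. Regard each nonzero $c\in\A$ as a constant
polynomial, so that $\chi_c$ depends only on $a_0$, and let
$u_c:=\bigl|\mathbb E[\chi_c\mid\F_1]\bigr|\le1$. If $G$ is integrable and
$\F_{t+1}$-measurable, then conditioning on $\F_{t+1}$ gives
\begin{equation}\label{E:cond}
 \Bigl|\int\chi_{cx^t}\,G\,d\mu\Bigr|\ \le\ \int(u_c\circ\sigma^t)\,|G|\,d\mu .
\end{equation}

\begin{lemma}\label{L:entropy}
$\int u_c\,d\mu<1$ for every nonzero $c\in\A$.
\end{lemma}

\begin{proof}
Otherwise $u_c=1$ almost everywhere. Then the orthogonal projection onto
$L^2(\F_1)$ preserves the norm of $\chi_c$, so $\chi_c\in L^2(\F_1)$. Thus $\F_1$
determines $c\cdot a_0$, which leaves at most $p^{s-1}$ values for $a_0$. Hence
$h(\mu)\le(s-1)\log p$, contrary to hypothesis.
\end{proof}

Give the space of formal power series $\A[[x]]\cong\A^\N$ its compact product
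topology.

\begin{prop}\label{P:countable}
For every $\eps>0$, the set $\{g\in\A[x]\,;\,|\inn{\chi_g,\mu}|\ge\eps\}$ has
countable closure $\Omega_\eps$ in $\A[[x]]$.
\end{prop}

\begin{proof}
For each $\omega\in\Omega_\eps$, choose polynomials $g^{(j)}\to\omega$ from this
set. After passing to a subsequence, $\chi_{g^{(j)}}$ converges weakly in
$L^2(\mu)$ to some $F_\omega$. We have $F_\omega\ne0$, because
$|\int F_\omega\,d\mu|\ge\eps$.

Let $\omega|t$ be the truncation of $\omega$ to degrees $\le t$. For large $j$,
the function $\chi_{g^{(j)}}$ lies in the closed subspace
$\chi_{\omega|t}\cdot L^2(\F_{t+1})$. Hence so does $F_\omega$. It follows that,
if $\omega'\in\Omega_\eps$ and the lowest nonzero term of $\omega'-\omega$ is
$cx^t$, then $F_{\omega'}\overline{F_\omega}=\chi_{cx^t}\,G$ for some
$\F_{t+1}$-measurable $G$. By (\ref{E:cond}),
\begin{equation}\label{E:angle}
 \Bigl|\int F_{\omega'}\overline{F_\omega}\,d\mu\Bigr|
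 \ \le\ \int(u_c\circ\sigma^t)\,\bigl|F_{\omega'}\overline{F_\omega}\bigr|\,d\mu .
\end{equation}

Suppose $\Omega_\eps$ is uncountable. The metric space $\A[[x]]\times L^2(\mu)$
is separable, so the pairs $(\omega,F_\omega)$ cannot all be isolated from one
another. Thus there are $\omega$ and $\omega_j\ne\omega$ in $\Omega_\eps$ with
$\omega_j\to\omega$ and $\|F_{\omega_j}-F_\omega\|_2\to0$. Along a subsequence,
the lowest term of $\omega_j-\omega$ is $cx^{t_j}$, with $c\ne0$ fixed and
$t_j\to\infty$. Put $\omega'=\omega_j$ in (\ref{E:angle}). Since
$F_{\omega_j}\overline{F_\omega}\to|F_\omega|^2$ in $L^1(\mu)$ and $\mu$ is
mixing, in the limit we get
\[
 \|F_\omega\|_2^2\ \le\ \|F_\omega\|_2^2\int u_c\,d\mu ,
\]
which contradicts Lemma \ref{L:entropy}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:mixing}]
Fix $g\ne0$ and $\eps>0$. By Lemma \ref{L:fourier}, it suffices to show that
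$\B:=\{n\,;\,|\inn{\chi_{f^ng},\mu}|\ge\eps\}$ has density zero. As $\mu$ is
shift-invariant, multiplying $f$ and $g$ by powers of $x$ does not change $\B$.
So assume that they are polynomials, with $f(0)\ne0$. Then $\deg f\ge1$, and
$f^ng\in\Omega_\eps$ for all $n\in\B$.

Let $L\ge1$ be an integer, and let $t:=L\deg f+\deg g$. If $m<n$ and
$f^mg\equiv f^ng\pmod{x^t}$, then $x^t$ divides $(f^{n-m}-1)g$, because
$f(0)\ne0$. This is a nonzero polynomial of degree $(n-m)\deg f+\deg g$, so
$n-m\ge L$. Congruence classes modulo $x^t$ are open. Thus every power series
has an open neighbourhood which the sequence $f^ng$ visits with upper density at
most $1/L$.

Now let $\delta>0$. Enumerate $\Omega_\eps$ by Proposition \ref{P:countable},
and surround its $i$th point ($i\ge1$) by an open set visited with upper density
at most $2^{-i}\delta$. Finitely many of these sets cover the compact set
$\Omega_\eps$. So $\B$ has upper density at most $\delta$, for every $\delta>0$.
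\end{proof}

\begin{proof}[Proof of Corollary \ref{C:sofic}]
By Theorem \ref{T:mixing} with $s=1$, we need only check that $h(\mu)>0$. If
$h(\mu)=0$, then $\F_0=\F_1=\F_2=\cdots$ modulo null sets. Each event
$\mathfrak E=\{a_0=c\}$ then satisfies
$\mu[\mathfrak E]-\mu[\mathfrak E]^2\le\alpha(S)$ for all $S$, so it has measure
$0$ or $1$. Hence $\mu$ is a point mass.
\end{proof}

\section{Dispersion and Dispersion Mixing}\label{S:disperse}

Now let $D$ be arbitrary. Measures need not be shift-invariant, and nothing from
\S\ref{S:mixing} is used. Distances in $\M$ are taken in the $\ell^1$ norm. For
$S>0$, two sets are \emph{$S$-separated} if the distance between them is at
least $S$. Let $\rank_S(\chi)$ be the largest number of nonempty, pairwise
$S$-separated sets into which the support of $\chi$ can be partitioned.

Following \cite{PY06}, call $\mu$ \emph{dispersion mixing} if each $\eps>0$
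admits $S,R>0$ such that $|\inn{\chi,\mu}|<\eps$ whenever $\rank_S(\chi)>R$.
Call $\Phi$ \emph{dispersive} if, for each $S>0$ and each nontrivial $\chi$, we
have $\rank_S(\chi\circ\Phi^n)\to\infty$ along a set of density one.

\begin{thm}\label{T:disperse}
\textbf{(a)} For any finite abelian group $\A$, every dispersive LCA on $\A^\M$
asymptotically randomizes every dispersion mixing measure.

\textbf{(b)} If $\A=(\Z_{/p})^s$, then every LCA on $\A^\M$ is dispersive.
\end{thm}

For (b), we split $\Phi^n$ at a run of zeros in the $p$-ary expansion of $n$.
This device appears in \cite[Lemmas 4.8 and 7.3]{PY06}, and in \cite[\S1]{Piv},
where the size of the support is doubled repeatedly for $\Phi=1+\sigma$. Sablik
and Sep\'ulveda \cite[Lemma 1]{SS}, simplifying \cite[Theorem 15]{PY02}, use it
to find one support point for each occurrence of a digit pattern. Our
observation is that each split doubles $\rank_S$ itself, for any LCA, so that
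no gaps have to be located.

Write $\diam$ for the diameter of the support of a polynomial or character.
Given $g\ne0$ and $S>0$, fix a power $q$ of $p$ with
\[
 q\ \ge\ \diam f+\diam g+S,\qquad\text{and let}\quad b:=pq .
\]
Let $z(n)$ be the number of digits equal to $q$ in the base-$b$ expansion of $n$.

\begin{lemma}\label{L:double}
$\rank_S(\chi_{f^ng})\ge2^{z(n)}$ for all $n\ge0$.
\end{lemma}

\begin{proof}
We use induction on $z(n)$. The case $z(n)=0$ holds because $f^ng\ne0$.
Otherwise, let $i$ be the highest position at which $n$ has the digit $q$. Let
$m:=n\bmod b^i$ and $Q:=qb^i$. Then $z(m)=z(n)-1$, and
\begin{equation}\label{E:split}
 n=m+Q\ell\ \text{ for some }\ell\ge1,\qquad
 \diam(f^mg)+S\ \le\ m\diam f+\diam g+S\ \le\ Q .
\end{equation}
Write $f^\ell=\sum_kc_kx^k$. At least two $c_k$ are nonzero, since the $\ell$th
powers of the lexicographically first and last terms of $f$ cannot cancel. As
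$Q$ is a power of $p$,
\[
 f^ng\ =\ (f^\ell)^Q\,f^mg\ =\ \sum_kc_k\,x^{Qk}\,f^mg .
\]
The supports of the nonzero summands are translates of the support of $f^mg$ by
vectors at least $Q$ apart. By (\ref{E:split}), they are pairwise $S$-separated.
Hence $\rank_S(\chi_{f^ng})\ge2\rank_S(\chi_{f^mg})\ge2^{z(n)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:disperse}]
\textbf{(a)} This step is the same as in \cite{PY06}. Fix a nontrivial $\chi$
and $\eps>0$, and take $S,R$ from the definition of dispersion mixing. If
$|\inn{\chi\circ\Phi^n,\mu}|\ge\eps$, then $\rank_S(\chi\circ\Phi^n)\le R$, and
such $n$ have density zero. Apply Lemma \ref{L:fourier}.

\textbf{(b)} If $b^{j-1}\le N<b^j$, then
\[
 \frac1N\sum_{n<N}\frac1{\rank_S(\chi_g\circ\Phi^n)}
 \ \underset{(*)}{\le}\ \frac1{b^{j-1}}\sum_{n<b^j}2^{-z(n)}
 \ \underset{(\dagger)}{=}\ \frac{(b-\frac12)^j}{b^{j-1}}
 \ \xrightarrow[j\to\infty]{}\ 0 .
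\]
Step $(*)$ is Lemma \ref{L:double}, and in $(\dagger)$ we sum over each of the
$j$ digits separately. Thus $1/\rank_S(\chi_g\circ\Phi^n)\to0$ in density.
\end{proof}

\section{Uniform Mixing and Harmonic Boundedness}\label{S:uniform}

A measure $\mu$ is \emph{harmonically bounded} if there is $C\in(0,1)$ with
$|\inn{\chi,\mu}|\le C$ for all nontrivial $\chi$. It remains to prove (C).

\begin{thm}\label{T:uniform}
For any finite abelian group $\A$, every uniformly mixing, harmonically bounded
measure $\mu$ on $\A^\Z$ is dispersion mixing.
\end{thm}

\begin{proof}
Fix an integer $S\ge1$, and let $\delta:=|\A|^2\alpha(S)$. Let $\chi$ be
nontrivial. Cutting its support wherever two consecutive points are at least $S$
apart produces exactly $r:=\rank_S(\chi)$ pieces. If $r\ge2$, write
$\chi=\xi\zeta$, where $\xi$ is carried by the leftmost piece and $\zeta$ by the
other $r-1$. Each of $\xi$ and $\zeta$ takes at most $|\A|$ values. Applying the
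definition of $\alpha(S)$ to their level sets gives
\[
 |\inn{\chi,\mu}|\ \le\ |\inn{\xi,\mu}|\,|\inn{\zeta,\mu}|+\delta
 \ \le\ C\,|\inn{\zeta,\mu}|+\delta .
\]
By induction on $r$, we get $|\inn{\chi,\mu}|\le C^r+\delta/(1-C)$. This is less
than $\eps$ once $S$ and $r$ are large enough.
\end{proof}

Taking $G$ to be a character in (\ref{E:cond}) shows that the measures of
Theorem \ref{T:mixing} are harmonically bounded, by Lemma \ref{L:entropy}. So we
also recover the fact that the measures of Corollary \ref{C:sofic} are
dispersion mixing.

\section{Lucas Mixing}\label{S:lucas}

Let $\A=(\Z_{/p})^s$, and let $\Phi$ be any LCA on $\A^\M$. For a nontrivial
character $\chi$, let $\ldm\chi$ be the least of $1,p,p^2,\ldots$ which is at
least $\diam\chi$. Call $\mu$ \emph{Lucas mixing} for $\Phi$ if, for every
nontrivial $\chi$, we have $|\inn{\chi\circ\Phi^{\ell\ldm\chi},\mu}|\to0$ in
density as $\ell\to\infty$. For $\Phi=1+\sigma$, this definition and the next
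theorem are those of \cite[\S7]{PY06}.

\begin{thm}
$\Phi$ asymptotically randomizes $\mu$ if and only if $\mu$ is Lucas mixing for
$\Phi$.
\end{thm}

\begin{proof}
Fix $g\ne0$ and $\eps>0$, and let
$\B:=\{n\,;\,|\inn{\chi_g\circ\Phi^n,\mu}|\ge\eps\}$. We apply Lemma
\ref{L:fourier} in both directions.

`$\Longrightarrow$' \ If $\B$ has density zero, then so does
$\{\ell\,;\,\ell\ldm{\chi_g}\in\B\}$.

`$\Longleftarrow$' \ Define $b$ and $z$ as in \S\ref{S:disperse}, with $S=1$.
Suppose $n<b^j$ and $z(n)>0$. Take $m$ and $Q$ as in (\ref{E:split}), and let
$\xi:=\chi_g\circ\Phi^m$. Then $\ldm\xi$ divides $Q$, which divides $b^j$. So the
progression $n+b^j\N$ lies in $m+\ldm\xi\N$. By Lucas mixing applied to $\xi$, it
meets $\B$ in a set of density zero. Only $(b-1)^j$ values of $n<b^j$ have
$z(n)=0$, so $\B$ has upper density at most $(1-1/b)^j$. Let $j\to\infty$.
\end{proof}

\end{document}
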